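\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lo}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Uf}{\U^{\mathrm{int}}}
\newcommand{\UP}{\U^{\lo\text{-}\mathrm{int}}}
\newcommand{\Ulf}{\U(\lo)^{\mathrm{int}}}
\newcommand{\Oq}{\mathcal{O}_q}
\newcommand{\DP}{\mathcal{D}_q^{\lo\text{-}\mathrm{int}}}
\newcommand{\Dl}{\mathcal{D}^{\lambda}_{\mathcal{P}_q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Zl}{\mathcal{Z}_{\lo}}
\newcommand{\W}{\mathcal{W}}
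\newcommand{\tW}{\widetilde{\mathcal{W}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\oR}{\overline{R}}
\newcommand{\ot}{\otimes}
\newcommand{\act}{\triangleright}
\newcommand{\isoto}{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\MOD}{Mod}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\DMod}{\MOD_\lambda(\DP,P_q,R)}

\begin{document}
\title[A short proof of singular localization]{A short proof of singular
localization for quantum groups at generic $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Backelin and Kremnizer's singular localization
theorem for a quantized enveloping algebra, for every $q$ that is not a root of
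unity. Exactness of global sections and the description of global differential
operators both follow from one lifting statement, which is proved by taking a
quantum trace. We also show that the regularity condition we use is necessary.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The localization theorem of Beilinson and Bernstein, \cite{BB81}, identifies
the representations of a complex reductive Lie algebra $\g$ with a given
regular central character with twisted $\mathcal D$-modules on the flag
manifold. Bezrukavnikov, Mirkovi\'c and Rumynin, \cite{BMR}, working in
positive characteristic, reached singular central characters by using extended
differential operators on a parabolic flag manifold $G/P$; see \cite{BK10} for
characteristic zero.

For quantum groups the regular case is due to Tanisaki, \cite{T05}, following
work of Lunts and Rosenberg, and to Backelin and Kremnizer, \cite{BK06}. The
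singular case is the main result of \cite{BK}. It says that, for $q$ not a root
of unity and $\lambda$ dominant and $P$-regular, global sections $\Gamma$ give
an equivalence from $\lambda$-twisted quantum $\mathcal D$-modules on $G/P$ to
modules over $\U^\lambda$, the central reduction of the ad-integrable part
$\Uf$ of the quantum group. Here we give a new proof, Theorem \ref{main}.

\subsection{}
The earlier proofs have two parts. The first shows that $\Gamma$ is exact and
faithful. In \cite{BK06,BK} this uses derived induction, Kempf vanishing and a
quantum version of Serre's theorems. The second and harder part identifies the
global differential operators with $\U^\lambda$. In \cite{T05} it rests on
Joseph's theorems on annihilators and ad-finite endomorphisms of Verma modules,
see \cite{Jo}. In \cite{BK06} it rests on the classical theorem and on
separation of variables, \cite{JL94}; see \cite[\S1.6]{D} for questions about
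that computation. The paper \cite{BK} reduces to $P=B$ and quotes \cite{BK11}.
The argument there passes through roots of unity and the classical theorem, and
allows finitely many exceptional generic $q$.

We use none of these results, and no cohomology. Our input is the textbook
theory of highest weight modules and the Harish-Chandra isomorphism.

\subsection{}
The idea is as follows. Global sections are $P_q$-invariants, so both parts ask
us to lift an invariant vector $m$ through a surjection. Let $V=V(\mu)$ be
simple, with $\mu$ a large character of $P$. The map $V^*\ot\C_\mu\to\C m$
always lifts, because $V^*$ has no relations in low degree. The center provides
a multiple $p$ of the projector for translation from $\lambda$ to
$\lambda+\mu$. Inserting $p$ and taking the quantum trace over $V$ turns the
lifted map into an invariant vector lying over a multiple of $m$. By Weyl's
dimension formula this multiple is not zero. This is Proposition \ref{lift}. We
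apply it three times, to get exactness of $\Gamma$ and to get surjectivity and
injectivity of the map from $\U^\lambda$ to global differential operators.

\subsection{}
Most of the ingredients are old. Splitting a tensor product by central
characters is the method of \cite{BB81}. Forgetting the action of functions on
$G$, so as to land in a version of category $\mathcal O$, is done in \cite{FG}.
Lemma \ref{kostant} is a form of Kostant's theorem on tensor products,
\cite{K}; compare \cite{BG}. The trace computation in Proposition
\ref{projector} is a quantum instance of Bernstein's formula, \cite{B}. Lemma
\ref{structure} adapts arguments of Joseph and Letzter, \cite{JL92}, and
Radford's theorem, \cite{R}, which \cite{BK} uses for the same purpose. What we
have not found in the literature is Proposition \ref{lift} and its use to
compute global sections.

\subsection{}
For non-integral $\lambda$ the wording of $P$-regularity in \cite{BK} needs a
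correction, see Remark \ref{wording}. Nothing is lost by it: Proposition
\ref{necessity} shows that Theorem \ref{main} covers every dominant $\lambda$
for which its conclusion holds. We do not treat the results of \cite{BK} on
derived global sections or roots of unity, which the present proof does not
need.

\section{Preliminaries on quantum groups}

We work over $\C$. Throughout, $q\in\C^*$ is \emph{generic}, that is, not a
root of unity, and a logarithm of $q$ is fixed. We write coproducts as
$\triangle x=x_1\ot x_2$. The adjoint and equivariant actions are written on
the left, as in \cite{BK06}; in \cite{BK} they are written on the right.

\subsection{Root data}
Let $G$ be a connected reductive group with simply connected derived group and
Lie algebra $\g$. Let $P\supseteq B$ be a parabolic subgroup with Levi factor
$L$. Denote by $\Delta\supseteq\Delta_P$ the simple roots of $G$ and $L$, by
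$\W\supseteq\W_P$ their Weyl groups and by $\rho$ the half sum of the positive
roots. The weight lattice $\Lambda$ contains fundamental weights
$\omega_\alpha$. It carries an invariant positive definite rational form with
$(\alpha,\alpha)=2$ for short roots. Let $\Lambda_+$ be the set of highest
weights of finite dimensional modules and put $\Lambda_{r+}=\mathbb N\Delta$. A
\emph{$P$-character} is a $\mu\in\Lambda$ orthogonal to $\Delta_P$. We write
$\mu\gg0$ if $\mu$ is a $P$-character with $\langle\mu,\beta^\vee\rangle$ large
for all $\beta\in\Delta\setminus\Delta_P$.

The torus $T=\Hom(\Lambda,\C^*)$ is written additively, and a rational weight
$\gamma$ is identified with $q^{(\gamma,\cdot)}\in T$. Since $q$ is generic,
distinct characters of $T$ remain distinct, hence linearly independent, on the
monoid $\Lambda_+$. Thus \emph{every translate of $\Lambda_+$ is Zariski dense
in $T$}.

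For a root $\alpha$ define $\sigma_\alpha\in T$ by
$\sigma_\alpha(\gamma)=(-1)^{\langle\gamma,\alpha^\vee\rangle}$. Let $\tW$ be
the finite group of transformations of $T$ generated by
$\nu\mapsto s_\alpha\bullet\nu=s_\alpha(\nu+\rho)-\rho$ and
$\nu\mapsto\nu+\sigma_\alpha$, for $\alpha\in\Delta$. Using only
$\alpha\in\Delta_P$ we get a subgroup $\tW_P$. Each $t\in\tW$ has a
\emph{linear part} $w\in\W$, with $t(\nu+\gamma)=t(\nu)+w\gamma$.

\subsection{Quantized enveloping algebras and their modules}
Let $\U=\U_q(\g)$ have the usual generators $E_\alpha,F_\alpha,K_\gamma$, for
$\alpha\in\Delta$, $\gamma\in\Lambda$. Put $\tF_\alpha=F_\alpha K_\alpha$. The
$K_\gamma$ are group-like and span $\U^0=\C[T]$, and
\[
\triangle E_\alpha=E_\alpha\ot1+K_\alpha\ot E_\alpha,\qquad
\triangle\tF_\alpha=\tF_\alpha\ot1+K_\alpha\ot\tF_\alpha .
\]
We have the Hopf subalgebras $\U(\lo)$, $\U(\p)$ and $\U(\overline\p)$, all
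containing $\U^0$. A \emph{$P_q$-module} is a locally finite $\U(\p)$-module
that is a sum of weight spaces with weights in $\Lambda$. The same definition
gives $G_q$- and $L_q$-modules. A $P$-character $\mu$ defines a one-dimensional
$P_q$-module $\C_\mu$. Let $M_\nu$ be the Verma module with highest weight
$\nu\in T$ and generator $v_\nu$.

We use the following standard facts, both for $\U$ and for $\U(\lo)$; see
\cite[Chapters 4--8]{Ja} and \cite[Chapters 9--10]{CP}.
\begin{itemize}
\item[(S1)] $\U=\U^-\ot\U^0\ot\U^+$, and $\U^-$ is a domain. An element of $\U$
that kills all Verma modules is zero. For a finite dimensional $G_q$-module
$V$, the module $V\ot M_\nu$ has a filtration with subquotients $M_{\nu+\psi}$,
where $\psi$ runs over the weights of $V$ with multiplicity.
\item[(S2)] $G_q$-modules are semisimple. The simple ones, $V(\gamma)$ for
$\gamma\in\Lambda_+$, obey Weyl's character formula. The annihilator in $\U^+$
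of a lowest weight vector of $V(\gamma)^*$ is
$\sum_\alpha\U^+E_\alpha^{\langle\gamma,\alpha^\vee\rangle+1}$.
\item[(S3)] In a weight module with weights in $\Lambda$, a vector killed by a
power of each $E_\alpha$ and each $F_\alpha$ generates a finite dimensional
submodule.
\item[(S4)] Let $z(\nu)=\chi_\nu(z)$ be the scalar by which a central element
$z$ acts on the Verma module of highest weight $\nu$. This identifies the
center $\Z$ of $\U$ with $\C[T]^{\tW}$ and the center $\Zl$ of $\U(\lo)$ with
$\C[T]^{\tW_P}$.
\end{itemize}

\subsection{Dominant and $P$-regular weights}

\begin{definition}\label{regular}
We call $\lambda\in T$ \emph{dominant} if $\chi_{\lambda+\psi}\ne\chi_\lambda$
for all $\psi\in\Lambda_{r+}\setminus\{0\}$. We call it \emph{$P$-regular} if
every $t\in\tW$ that fixes $\lambda$ has linear part in $\W_P$.
\end{definition}

\begin{lemma}\label{weights}
Let $\lambda$ be dominant and let $\mu\in\Lambda_+$ be a $P$-character.

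i) If $\lambda$ is $P$-regular, then $\chi_{\lambda+\psi}\ne\chi_{\lambda+\mu}$
for every weight $\psi\ne\mu$ of $V(\mu)$.

ii) If $\beta$ is a root with $(\mu,\beta)>0$, then
$(\lambda+\mu+\rho)(K_\beta)\ne\pm1$.
\end{lemma}

\begin{proof}
i) Suppose $t(\lambda+\psi)=\lambda+\mu$, where $t$ has linear part $w$. Then
$t(\lambda)=\lambda+(\mu-w\psi)$ and $\mu-w\psi\in\Lambda_{r+}$. Dominance
gives $w\psi=\mu$ and $t(\lambda)=\lambda$. So $w\in\W_P$ and $\psi=\mu$.

ii) Otherwise $s_\beta$ fixes $\lambda+\mu+\rho$ or adds $\sigma_\beta$ to it.
Then $s_\beta\bullet\lambda$ equals
$\lambda+\langle\mu,\beta^\vee\rangle\beta$ up to $\sigma_\beta$, which
contradicts dominance.
\end{proof}

\begin{rem}\label{wording}
Our proof, like that of \cite{BK}, uses $P$-regularity only through the
conclusion of i); see \cite[Lemma 2.2]{BK}. The definition in \cite{BK} asks
only that the simple reflections fixing $\lambda$ lie in $\W_P$. For dominant
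$\lambda\in\Lambda$ this is the same as ours, but in general it implies neither
i) nor the theorem. For instance, take $\g=\mathfrak{sl}_2$, $P=B$ and
$(\lambda+\rho)(K_{\omega_\alpha})=\sqrt{-1}$. Then $\lambda$ is dominant and
$s_\alpha\bullet\lambda=\lambda+\sigma_\alpha\ne\lambda$, and localization
fails by Proposition \ref{necessity}.
\end{rem}

\subsection{Integrable parts of $\U$}\label{integrable}
Put $\ad(x)u=x_1uS(x_2)$. Let $\Uf\subseteq\UP$ be the locally finite parts of
$\U$ for $\ad\U$ and for $\ad\U(\lo)$. Put
\[
\Ulf=\U(\lo)\cap\UP,\qquad \U^\lambda=\Uf/\Uf\Ker\chi_\lambda .
\]
Let $R$ and $\oR$ be the algebras generated by the spaces
$\ad(\U(\lo))E_\beta$ and $\ad(\U(\lo))\tF_\beta$, respectively, for
$\beta\in\Delta\setminus\Delta_P$. Thus $R$ is the quantized nilradical
$\U_q(\mathfrak r)$ of \cite{BK}. Let $R_+$ and $\oR_+$ be the augmentation
ideals. The next lemma is proved in Section \ref{structureproof}.

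\begin{lemma}\label{structure}
i) $\UP$ is an $\ad\U$-stable subalgebra and $\triangle\UP\subseteq\U\ot\UP$.
In particular this holds for $\Uf$.

ii) Multiplication gives $\oR\ot\U(\lo)\ot R\isoto\U$ and
$\oR\ot\Ulf\ot R\isoto\UP$. Moreover $\U(\p)=R\,\U(\lo)$ and
$\U(\overline\p)=\oR\,\U(\lo)$.

iii) $\UP=\Uf\Zl$.
\end{lemma}

We grade weight modules by pairing weights with a fixed $\mu_0\gg0$. Then
$\U(\lo)$ has degree zero, $R_+$ lies in positive degrees and $\oR_+$ in
negative degrees. The graded pieces of $R$ are finite dimensional, and $R_+$
kills every simple $P_q$-module.

Let $\tau$ be the anti-involution of $\U$ that fixes $\U^0$ and exchanges
$E_\alpha$ with $\tF_\alpha$. It respects $\triangle$, so
$\tau\circ\ad(x)=\ad(S^{-1}\tau x)\circ\tau$ and $\tau$ preserves $\Uf$. It
fixes $\Z$ pointwise by (S4). We use $\tau$ to turn right $\U^\lambda$-modules
into left ones.

\subsection{Families of Verma modules}
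We regard elements of $\U\ot\C[T]$ as functions $T\to\U$.

\begin{lemma}\label{average}
Let $J$ be the set of $y\in\Uf\ot\C[T]$ such that $y(\nu)M_\nu=0$ for all
$\nu\in T$. Then $y(\lambda)\in\Uf\Ker\chi_\lambda$ for all $y\in J$ and
$\lambda\in T$.
\end{lemma}

\begin{proof}
The group $\tW$ is generated by the involutions $t(\nu)=s_\alpha\bullet\nu$ and
$t(\nu)=s_\alpha\bullet\nu+\sigma_\alpha$. Choose $\sigma\in T$ with
$\sigma(K_\alpha)=1$ in the first case and $\sigma(K_\alpha)=-1$ in the second.
For $\nu=\sigma+\gamma$ with $\gamma\in\Lambda_+$, the vector
$F_\alpha^{\langle\gamma,\alpha^\vee\rangle+1}v_\nu$ generates a copy of
$M_{t(\nu)}$ in $M_\nu$. So for $y\in J$ the condition $y(\nu)M_{t(\nu)}=0$
holds on a dense set of $\nu$. It is a closed condition, hence $y\circ t\in J$.

Thus $J$ is a $\tW$-stable $\C[T]$-module. Choose $e\in\C[T]$ that is $1$ at
$\lambda$ and $0$ on the rest of $\tW\lambda$. By (S4) we can write
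$\sum_{t\in\tW}(ey)\circ t=\sum u_i\ot z_i$ with $u_i\in\Uf$ and $z_i\in\Z$.
This element lies in $J$, so $\sum u_iz_i=0$ by (S1). Its value at $\lambda$ is
therefore $\sum u_i(z_i(\lambda)-z_i)\in\Uf\Ker\chi_\lambda$. That value is a
positive integer multiple of $y(\lambda)$.
\end{proof}

\section{Parabolic quantum flag manifold}

\subsection{Sheaves and global sections}
Let $\Oq$ be the Hopf algebra of matrix coefficients of finite dimensional
$G_q$-modules, with the $G_q$-action $(xb)(y)=b(yx)$. A sheaf on the quantum
flag manifold $\mathcal P_q$ is a $P_q$-module $M$ with a $P_q$-linear action
$\Oq\ot M\to M$. Its global sections are $\Gamma(M)=M^{P_q}$.

Let $W$ be a finite dimensional $G_q$-module. By the fundamental theorem on
Hopf modules, $\Oq\ot W$ has an $\Oq$-basis of $G_q$-invariant vectors. Since
$\Hom_{P_q}(W,M)=\Hom_{\Oq,P_q}(\Oq\ot W,M)$, multiplication gives an
isomorphism
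\begin{equation}\label{tensorid}
\Hom_{G_q}(W,\Oq)\ot\Gamma(M)\isoto\Hom_{P_q}(W,M).
\end{equation}

\subsection{A substitute for ampleness}
For a $P$-character $\mu\in\Lambda_+$ we identify $\C_\mu$ with the highest
weight line $\C v_\mu\subseteq V(\mu)$. We write $v_\gamma^*$ for the lowest
weight vector of $V(\gamma)^*$ dual to the highest weight vector $v_\gamma$.

\begin{lemma}\label{ample}
Let $X$ be a $P_q$-module.

i) Let $x\in X$ be a non-zero vector of weight $-\kappa$ killed by $F_\alpha$
for all $\alpha\in\Delta_P$. For $\mu\gg0$ there is a $P_q$-map
$V(\kappa+\mu)^*\ot\C_\mu\to X$ sending the generator
$v^*_{\kappa+\mu}\ot v_\mu$ to $x$.

ii) If $X$ and $W$ are $G_q$-modules, with $\dim W<\infty$, then every
$P_q$-map $W\ot\C_\mu\to X$ extends to a $G_q$-map $W\ot V(\mu)\to X$.
\end{lemma}

\begin{proof}
i) The vector $x\ot1\in X\ot\C_{-\mu}$ has weight $-\kappa-\mu$ and is killed
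by $F_\alpha$ for $\alpha\in\Delta_P$. It is also killed by
$E_\alpha^{\langle\kappa+\mu,\alpha^\vee\rangle+1}$: for $\alpha\in\Delta_P$ by
$\mathfrak{sl}_2$-theory, and for the other simple roots because $\mu\gg0$. By
(S2) these relations define $V(\kappa+\mu)^*$ as a $\U(\p)$-module.

ii) Moving $W$ to the other side by duality, we may assume $W=\C$. A non-zero
highest weight vector of weight $\mu$ in $X$ generates a copy of $V(\mu)$.
\end{proof}

\section{Modules over extended quantum differential operators}

\subsection{Definition of quantum $\mathcal D$-modules}
Let $\DP=\Oq\#\UP$, a subalgebra of the smash product $\Oq\#\U$. It is stable
under $\ad(x)d=x_1dS(x_2)$, for $x\in\U$.

\begin{definition}
Let $\MOD(\DP,P_q,R)$ be the category of $\DP$-modules $M$ with a $P_q$-module
structure $\act$ such that, for all $m\in M$,
\begin{enumerate}
\item $x\act(dm)=(\ad(x_1)d)(x_2\act m)$ for $x\in\U(\p)$ and $d\in\DP$;
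\item $x\act m=xm$ for $x\in R$.
\end{enumerate}
Let $\HH$ be the category defined in the same way with $\UP$ in place of $\DP$.
\end{definition}

By (1), the $x\in R$ that satisfy (2) form an $\ad\U(\lo)$-stable subalgebra.
So it is enough to check (2) on the $E_\beta$, $\beta\notin\Delta_P$. For $M$
in either category put
\[
m\cdot y=y_2\,(S^{-1}(y_1)\act m),\qquad y\in\Ulf .
\]
This operator comes from an element of $\DP\#\U(\lo)$. That algebra embeds in
$(\Oq\#\U)\ot\U(\lo)$ by $d\#x\mapsto dx_1\ot x_2$, and our element goes to
$1\ot S^{-1}(y)$. Hence we have a right action of $\Ulf$ that commutes with the
left action, and $\Zl$ commutes with the $L_q$-action too. By (2), $\Zl$ acts
by endomorphisms of the object $M$. All morphisms respect the right action, and
\begin{equation}\label{leftright}
ym=(y_1\act m)\cdot y_2,\qquad y\in\Ulf .
\end{equation}

Let $\m\subset\Zl$ be the ideal of functions vanishing at $\lambda$. The
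category $\DMod$ of \cite{BK} consists of the objects with $M\cdot\m=0$. The
twist is normalized so that it contains the object $\Dl$ below.

\subsection{Universal objects}\label{universal}
Let $M\in\HH$ and let $W$ be a $G_q$-module. Then $W\ot M\in\HH$, with both
actions diagonal, and $(w\ot m)\cdot y=w\ot(m\cdot y)$. For a $P$-character
$\mu$ we also have $M\ot\C_\mu\in\HH$, where $\UP$ acts on the first factor
only. The functor $\Oq\ot-$ is left adjoint to the forgetful functor
$\MOD(\DP,P_q,R)\to\HH$.

Put $\tM=\UP/\UP R_+\cong\oR\ot\Ulf$. Since
$\ad(E_\beta)u\equiv E_\beta u$ modulo $\UP R_+$ for $\beta\notin\Delta_P$, the
adjoint action of $\U(\p)$ descends to $\tM$ and satisfies (2). It is locally
finite because $\tM$ lies in non-positive degrees. Thus $\tM\in\HH$, it
represents $M\mapsto M^{P_q}$, and $\Zl$ acts on it by right multiplication.
Consequently
\[
\Dl=\Oq\ot(\tM/\tM\m)
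\]
represents $\Gamma$ on $\DMod$.

Put $A=\Uf\ot\Zl$, with $G_q$ acting on the first factor by $\ad$. An
\emph{$(A,P_q)$-module} is a $P_q$-module $X$ with a $P_q$-linear action
$A\ot X\to X$; likewise for $G_q$. These too can be tensored on the left with
$G_q$-modules. Objects of $\HH$ are $(A,P_q)$-modules, and by Lemma
\ref{structure} iii) the map
\begin{equation}\label{onto}
A\to\tM,\qquad u\ot c\mapsto uc,\qquad\text{is surjective.}
\end{equation}
Like $\tM$ in $\HH$, the module $A$ represents invariants. So for a finite
dimensional $G_q$-module $W$ duality gives, by restriction to $W\ot1$,
\begin{equation}\label{free}
\Hom_{\HH}(W\ot\tM,M)=\Hom_{P_q}(W,M),\qquad
\Hom_{A,P_q}(W\ot A,X)=\Hom_{P_q}(W,X).
\end{equation}
The second formula holds with $G_q$ as well. Twisting the first, we see that
$W\ot\tM\ot\C_\mu$ represents $\Hom_{P_q}(W\ot\C_\mu,-)$ on $\HH$.

\subsection{Action of the center}
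For $z\in\Z$ and $\psi\in\Lambda$ put $z_\psi(\nu)=z(\nu+\psi)$. For a finite
dimensional $P_q$-module $Y$ put
\[
p_Y=\prod_\psi(z\ot1-1\ot z_\psi),
\]
where $\psi$ runs over the weights of $Y$ with multiplicity. These are permuted
by $\W_P$, so $p_Y\in\Z\ot\Zl\subseteq A$ by (S4). It acts on each object of
$\HH$ by an endomorphism.

\begin{lemma}\label{kostant}
If $M\in\HH$ and $f:Y\to M$ is a $P_q$-map, then $p_Y$ kills $f(Y)$.
\end{lemma}

\begin{proof}
For a submodule $Y'\subset Y$ we have $p_Y=p_{Y'}p_{Y/Y'}$. Passing to the
subobject $\UP f(Y')$ and to the quotient by it, we may assume that $Y$ is
simple. Then $R_+f(Y)=0$. Since $z$ has degree zero, Lemma \ref{structure} ii)
gives $z\in z'+\UP R_+$ with $z'\in\Ulf$. This $z'$ is
$\ad\U(\lo)$-invariant, so it lies in $\Zl$, and it is the same function on $T$
as $z$. As $z$ is central, $z^k$ and $z'^k$ have the same left action on $f(Y)$
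for all $k$.

By \eqref{leftright} the map $Y\ot\Ulf\to M$, $v\ot y\mapsto f(v)\cdot y$, is a
map of $\Ulf$-bimodules, the left action being diagonal. So it suffices to show
that $\prod_\psi(\triangle z'-1\ot z_\psi)$ is zero in $\End(Y)\ot\U(\lo)$. By
(S1) for $\U(\lo)$, this element kills the tensor product of $Y$ with every
Verma module, and hence it is zero.
\end{proof}

\subsection{The translation projector and its trace}
\emph{For the rest of Section 4, $\lambda$ is dominant and $P$-regular.} Let
$\mu\in\Lambda_+$ be a $P$-character and put $V=V(\mu)$. By Lemma
\ref{weights} i) we can choose $z\in\Z$ with
$z(\lambda+\psi)\ne z(\lambda+\mu)$ for all weights $\psi\ne\mu$ of $V$. Put
\[
p=p_{V/\C_\mu}\in\Z\ot\Zl,\qquad
a=\prod_{\psi\ne\mu}(z_\mu-z_\psi)\in\Zl ,
\]
so that $a(\lambda)\ne0$. Let $\iota:\tM\ot\C_\mu\to V\ot\tM$ be the morphism
that sends the generator to $v_\mu\ot1$.

The evaluation $\ev:V^*\ot V\to\C$ is $G_q$-linear. Since $S^2$ is conjugation
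by $K_{-2\rho}$, the vector $\sum e_i^*\ot K_{2\rho}e_i\in V^*\ot V$ is
invariant, where $e_i,e_i^*$ are dual bases. Letting $p$ act on $V\ot A$, we
obtain an invariant vector
\[
\xi=\sum e_i^*\ot p\,(K_{2\rho}e_i\ot1)\in(V^*\ot V\ot A)^{G_q}.
\]
Let $\overline\xi$ be its image in $V^*\ot V\ot\tM$.

\begin{proposition}\label{projector}
i) There is a morphism $s:V\ot\tM\to\tM\ot\C_\mu$ with $\iota s=p$ and
$s\iota=a$.

ii) $(\ev\ot1)\overline\xi=1\cdot c$ for some $c\in\Zl$ with $c(\lambda)\ne0$.
\end{proposition}

\begin{proof}
i) Identify $\tM$ with $\UP\cap\U(\overline\p)$. Then $(v_\mu^*\ot1)\iota$ is
the map $u\mapsto\eta(u_1)u_2$, where $\eta(u)=v_\mu^*(uv_\mu)$ is a character
of $\U(\overline\p)$. This formula defines an automorphism of
$\U(\overline\p)$, so $\iota$ is injective. The cokernel of $\iota$ is
generated by an image of $V/\C_\mu$, so $p$ kills it by Lemma \ref{kostant}.
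Hence $p=\iota s$ for a morphism $s$. By the same lemma, $z\ot1$ acts on
$\tM\ot\C_\mu$ as $1\ot z_\mu$. Thus $\iota s\iota=p\iota=\iota a$.

ii) We have $(\ev\ot1)\xi\in A^{G_q}=\Z\ot\Zl$; write it as
$\sum t_k\ot c_k$. By Lemma \ref{kostant} with $Y=\C$, its image in $\tM$ is
$1\cdot c$, where $c\in\Zl$ is the function $\sum t_kc_k$.

Let $\nu\in\Lambda_+$ and let
$p_\nu=\prod_{\psi\ne\mu}(z-z(\nu+\psi))\in\Z$. We compute the trace of
$p_\nu K_{2\rho}$ on $V\ot V(\nu)$ in two ways. Write $\dim_q=\Tr K_{2\rho}$.
Taking the trace over $V$ first gives $c(\nu)\dim_qV(\nu)$. On the other hand,
$p_\nu$ acts by $a(\nu)$ on the summand $V(\nu+\mu)$, which occurs once, and it
kills the other summands $V(\nu+\psi)$. So
\[
c(\nu)\dim_qV(\nu)=a(\nu)\dim_qV(\nu+\mu).
\]
Insert Weyl's formula and cancel the factors of the roots orthogonal to $\mu$.
We get
\[
c(\nu)\,d(\nu)=a(\nu)\,d(\nu+\mu),\qquad
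d(\nu)=\prod_{(\mu,\beta)>0}(\nu+\rho)(K_\beta-K_{-\beta}),
\]
where $\beta$ runs over roots. By density this holds for all $\nu\in T$. At
$\nu=\lambda$ the right hand side is not zero, by Lemma \ref{weights} ii).
\end{proof}

\begin{cor}\label{generation}
Every $M\in\HH$ with $M\cdot\m=0$ is, as a $P_q$-module, a quotient of a
$G_q$-module.
\end{cor}

\begin{proof}
$M$ is generated by its $L_q$-lowest weight vectors. By Lemma \ref{ample} i) it
is therefore a sum of images of $P_q$-maps $f:W\ot\C_\mu\to M$, with $W$ a
finite dimensional $G_q$-module and $\mu\gg0$. Extend $f$ to a morphism
$W\ot\tM\ot\C_\mu\to M$, compose with $a(\lambda)^{-1}(1\ot s)$ and restrict to
$W\ot V\ot1$. This extends $f$ to a $P_q$-map $W\ot V\to M$.
\end{proof}

\subsection{Lifting invariants}
This is the main step.

\begin{proposition}\label{lift}
Let $X$ be an $(A,G_q)$-module, let $M\in\HH$ and let $\pi:X\to M$ be a
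surjection of $(A,P_q)$-modules. For each $m\in M^{P_q}$ there is $c\in\Zl$
with $c(\lambda)\ne0$ and $m\cdot c\in\pi(X^{G_q})$.
\end{proposition}

\begin{proof}
Since $L_q$-modules are semisimple, $m$ lifts to some $x\in X^{L_q}$. By Lemma
\ref{ample}, for $\mu\gg0$ and $V=V(\mu)$ there is a $G_q$-map
$f:V^*\ot V\to X$ with $f(v_\mu^*\ot v_\mu)=x$. By \eqref{free} it extends to a
map $\widetilde f:V^*\ot V\ot A\to X$ of $(A,G_q)$-modules. Then
$\widetilde f(\xi)\in X^{G_q}$.

The $P_q$-map $\pi f-\ev(\cdot)\,m:V^*\ot V\to M$ kills $v_\mu^*\ot v_\mu$,
hence all of $V^*\ot\C_\mu$. So its extension $g:V^*\ot V\ot\tM\to M$ satisfies
$g\circ(1\ot\iota)=0$. By Proposition \ref{projector} i), $\overline\xi$ lies
in the image of $1\ot\iota$. With $c$ as in part ii) we get
\[
0=g(\overline\xi)=\pi\widetilde f(\xi)-m\cdot c.\qedhere
\]
\end{proof}

\subsection{Description of global sections}
Regard elements of $\Oq\#\Uf$ as functions $\U\to\Uf$. The $G_q$-invariant ones
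are exactly the functions
\[
j(u):x\mapsto\ad(S^{-1}x)u,\qquad u\in\Uf .
\]
Being ad-invariant, they commute with $\U$ in $\Oq\#\U$. Evaluating at $1$ then
gives $j(u')j(u)=j(uu')$. For $M\in\DMod$, the operators $j(u)$ commute with
$P_q$ and make $\Gamma(M)$ a right $\Uf$-module. For $z\in\Z$ we have $j(z)=z$,
which acts on $\Gamma(M)$ by $z(\lambda)$, by Lemma \ref{kostant}. Using $\tau$
we obtain the functor
\[
\Gamma:\DMod\to\MOD(\U^\lambda).
\]
The right action corresponds to the algebra map
$\U^\lambda\to\End(\Dl)=\Gamma(\Dl)$ that sends $u$ to $j(u)(1\ot1)$.

\begin{theorem}\label{sections}
The map $\U^\lambda\to\Gamma(\Dl)$ is an isomorphism.
\end{theorem}

\begin{proof}
By \eqref{onto}, Proposition \ref{lift} applies to $\Oq\ot A\to\Dl$. The
invariants of $\Oq\ot A$ are $j(\Uf)\ot\Zl$, and $\Zl$ acts on $\Dl$ by
evaluation at $\lambda$. This proves surjectivity.

Suppose that $u\in\Uf$ maps to zero. Then the image of $j(u)$ in $\Oq\ot\tM$ is
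an invariant vector of $\Oq\ot\tM\m$. Apply Proposition \ref{lift} to
$\Oq\ot\Uf\ot\m\to\Oq\ot\tM\m$. We find
\[
y=u\ot c-\sum u_i\ot c_i\in A,\qquad c(\lambda)\ne0,\quad c_i\in\m,
\]
such that $(j\ot1)y$ maps to zero in $\Oq\ot\tM$. For $\nu\in T$, apply the map
$\tM\to M_\nu$, $1\mapsto v_\nu$. It shows that $\ad(\U)y(\nu)$ kills $v_\nu$.
Since $y(\nu)x=x_2\ad(S^{-1}x_1)(y(\nu))$ for $x\in\U$, we get
$y(\nu)M_\nu=0$. By Lemma \ref{average},
$c(\lambda)u=y(\lambda)\in\Uf\Ker\chi_\lambda$.
\end{proof}

\section{Singular localization}

\begin{theorem}[{\cite[Theorem 5.1]{BK}}]\label{main}
Suppose that $q$ is not a root of unity and that $\lambda\in T$ is dominant and
$P$-regular. Then the functor
\[
\Gamma:\DMod\to\MOD(\U^\lambda)
\]
is an equivalence.
\end{theorem}

\begin{proof}
Let $M\in\DMod$. By Corollary \ref{generation} there is a $P_q$-linear
surjection $W\to M$, with $W$ a direct sum of finite dimensional $G_q$-modules.

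If $M\ne0$, some summand of $W$ has non-zero image, so $\Gamma(M)\ne0$ by
\eqref{tensorid}.

If $M\to M'$ is a surjection, apply Proposition \ref{lift} to the composition
$W\ot A\to M\to M'$. Every vector of $\Gamma(M')$ comes from $(W\ot A)^{G_q}$,
hence from $\Gamma(M)$. So $\Gamma$ is exact.

Since $\Gamma$ also commutes with direct sums, $\Dl$ is a compact projective
generator. By Morita theory $\Gamma=\Hom(\Dl,-)$ is an equivalence onto the
category of right $\End(\Dl)$-modules. Now use Theorem \ref{sections}.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{structure}}\label{structureproof}
i) Multiplication is ad-linear, so $\UP$ is a subalgebra. By the Serre
relations and (S3) it contains $E_\beta$ and $\tF_\beta$ for
$\beta\notin\Delta_P$. The map $x\ot u\mapsto\ad(x)u$ is ad-linear as well. So
$\UP$ is stable under $\ad E_\beta$ and $\ad\tF_\beta$, hence under $\ad\U$.
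Finally,
\[
u_1\ot\ad(x)u_2=(S(x_1)\ot1)\,\triangle(\ad(x_2)u)\,(x_3\ot1).
\]
Thus, if $Y\subset\U$ is finite dimensional and $\ad\U(\lo)$-stable, so is the
smallest $Y'$ with $\triangle Y\subseteq\U\ot Y'$.

\smallskip
ii) For $y\in\U(\lo)$ and $r\in R$ we have $yr=(\ad(y_1)r)y_2$. Hence
$R\,\U(\lo)$ is an algebra, and it equals $\U(\p)$. Let
$\phi:\U(\p)\to\U(\lo)$ be the Hopf algebra projection that kills the
$E_\beta$, $\beta\notin\Delta_P$. The $r$ with $r_1\ot\phi(r_2)=r\ot1$ form an
$\ad\U(\lo)$-stable algebra containing these $E_\beta$, hence containing $R$.
For such $r$ the map $x\mapsto x_1S\phi(x_2)\ot\phi(x_3)$ sends $ry$ to
$r\ot y$. So $R\ot\U(\lo)\isoto\U(\p)$, and $R$ is the whole algebra of such
$r$, which is how \cite{BK} defines it. Also $\U(\lo)\ot R\isoto\U(\p)$, because
$y\ot r\mapsto\ad(y_1)r\ot y_2$ is bijective. In the same way
$\oR\ot\U(\lo)\isoto\U(\overline\p)$.

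Let $N$ and $N_\lo$ be the algebras generated by the $\tF_\alpha$ for
$\alpha\in\Delta$ and for $\alpha\in\Delta_P$. Since
$\ad(E_\alpha)\tF_\beta=0$ for $\alpha\ne\beta$, we have $\oR\subseteq N$, and
as above $\oR\ot N_\lo\isoto N$. Now (S1) gives
\[
\U=\oR\ot N_\lo\ot\U^0\ot\U^+=\oR\ot\U(\p)=\oR\ot\U(\lo)\ot R .
\]
This is an isomorphism of $\ad\U(\lo)$-modules, and $R$ and $\oR$ are direct
sums of finite dimensional ones. By duality, taking the locally finite part
commutes with tensoring by a finite dimensional module. This gives the
decomposition of $\UP$.

\smallskip
iii) Let $\U^{(\beta)}$ be the algebra $\UP$ for the Levi with the single
simple root $\beta$. By (S3), $\Uf=\bigcap_\beta\U^{(\beta)}$. We have
\[
\ad(E_\beta)(E_\beta^nK_\gamma)
=(1-q^{(n\beta+\gamma,\beta)})E_\beta^{n+1}K_\gamma,
\]
and the same formula holds for $\tF_\beta$ with $q^{-1}$ in place of $q$. So
$\U^{(\beta)}$ contains $K_\gamma$ whenever
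$\langle\gamma,\beta^\vee\rangle\in-2\mathbb N$. It then contains
$E_\beta K_{-2\omega_\beta}$ and $\tF_\beta K_{-2\omega_\beta}$, and by i) it
contains $E_\alpha$ and $\tF_\alpha$ for $\alpha\ne\beta$.

Grade $\U$ by $\Lambda/2\Lambda$, with $\deg E_\alpha=\deg\tF_\alpha=0$ and
$\deg K_\gamma=\gamma$. The adjoint action preserves degrees, so it suffices to
treat a homogeneous $u\in\UP$, say of degree $\gamma$. For a $P$-character
$\mu$, the element $K_\mu$ is a unit of $\Zl$. Multiplying by such a unit, we
may assume that $\langle\gamma,\beta^\vee\rangle$ is even for all
$\beta\notin\Delta_P$. Write $u$ in the generators. The list above shows that
$uK_{-2\mu}\in\U^{(\beta)}$ for these $\beta$ when $\mu\gg0$. For
$\beta\in\Delta_P$ the same holds because $uK_{-2\mu}\in\UP$. Thus
$u\in\Uf K_{2\mu}$. \qed

\subsection{The regularity condition is necessary}
The following is not used in the proof of Theorem \ref{main}.

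\begin{proposition}\label{necessity}
If $\lambda$ is dominant and $\Gamma:\DMod\to\MOD(\U^\lambda)$ is an
equivalence, then $\lambda$ is $P$-regular.
\end{proposition}

\begin{proof}
Fix $\mu\gg0$, so that its stabilizer in $\W$ is $\W_P$, and put $V=V(\mu)$.
Suppose $t(\lambda+\mu)=\lambda+\mu+\psi$, where $\psi\in\Lambda_{r+}$ and $t$
has linear part $w$. Then $t(\lambda)=\lambda+\psi+(\mu-w\mu)$, so $\psi=0$ and
$w\mu=\mu$. Thus $\lambda+\mu$ is dominant and $P$-regular. An element
$c\in\Zl$ acts on $M\ot\C_{-\mu}$ as $c(\cdot+\mu)$ acts on $M$. By Theorem
\ref{main}, $\Gamma'(M)=\Gamma(M\ot\C_{-\mu})$ is therefore an equivalence from
$\DMod$ to $\MOD(\U^{\lambda+\mu})$.

For $b\in\Oq$ put $(b\triangleleft u)(x)=b(ux)$. The definition of $j$ gives
$j(u)b=(b\triangleleft u_1)j(u_2)$. Through $\triangleleft$ and $\tau$, the
space $V'=\Hom_{G_q}(V^*,\Oq)$ is a $G_q$-module with the weights of $V^*$. So
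\eqref{tensorid} gives an isomorphism of $\Uf$-modules
\[
V'\ot\Gamma'(M)\cong\Hom_{P_q}(V^*\ot\C_\mu,M).
\]
The kernel of $\ev:V^*\ot\C_\mu\to\C$ has weights in
$\Lambda_{r+}\setminus\{0\}$. By Lemma \ref{kostant} and dominance, the
generalized $\chi_\lambda$-eigenspace of the right hand side is $\Gamma(M)$.

Now let $t$ fix $\lambda$ and have linear part $w$. Choose $M$ with
$\Gamma'(M)\cong M_{t(\lambda+\mu)}=M_{\lambda+w\mu}$. The Verma subquotients
of $V'\ot\Gamma'(M)$ have highest weights $t(\lambda+\mu-\psi)$, with $\psi$ a
weight of $V$. Only $\psi=\mu$ gives the central character $\chi_\lambda$.
Hence $\Gamma(M)\cong M_\lambda$, whatever $t$ is. Since $\Gamma$ is an
equivalence, $M_{\lambda+w\mu}\cong M_{\lambda+\mu}$ as $\Uf$-modules.
Comparing the eigenvalues of the elements $K_{-2\gamma}\in\Uf$,
$\gamma\in\Lambda_+$, gives $w\mu=\mu$. So $w\in\W_P$.
\end{proof}

\end{document}
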